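\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ta}{\tilde a}

\title{Finite Free Cumulants via Newton's Recursion:\\ Multiplicative Convolutions and Genus Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arizmendi, Garza-Vargas and Perales found formulas for the finite free cumulants and the moments of $p\boxtimes_d q$, and expanded them by genus. We give a short proof of this theorem. Moments and cumulants are computed from coefficients by the same recursion, and both formulas follow by splitting a pair of permutations along the orbit of one point. No M\"obius inversion or auxiliary Laguerre polynomial is needed, and the moment formula extends to orders larger than $d$.

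We also recover the two main applications: the convergence of $\boxtimes_d$ to $\boxtimes$, without the theory of interlacing, and the formula for infinitesimal distributions, without second order freeness.
\end{abstract}

\section{Introduction}

Finite free probability studies operations on polynomials of degree $d$ that approximate Voiculescu's free convolutions when $d$ is large. The operations are classical, and their link with random matrices and freeness is due to Marcus, Spielman and Srivastava \cite{MSS} and Marcus \cite{Marcus}. Arizmendi and Perales \cite{AP} introduced cumulants that linearize the additive convolution.

The behavior of these cumulants under the multiplicative convolution was determined by Arizmendi, Garza-Vargas and Perales \cite{AGP}. Our purpose is to simplify the proof of their main result, which consists of Theorems \ref{thm:main} and \ref{thm:genus} below. The notation is explained in Section \ref{sec:prelim}.

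\bigskip
\noindent\textbf{Combinatorial formulas.} Write a monic complex polynomial of degree $d$ as $p(x)=\sum_{n=0}^d(-1)^na_n^px^{d-n}$, and put $\ta_n^p:=a_n^p/\binom dn$. The \emph{finite free multiplicative convolution} $p\boxtimes_dq$ is defined by either of the equivalent rules
\begin{equation}\label{eq:conv}
\ta_n^{p\boxtimes_dq}=\ta_n^p\,\ta_n^q,\qquad\qquad a_n^{p\boxtimes_dq}=\ta_n^p\,a_n^q\qquad\qquad(0\le n\le d).
\end{equation}
In our proof, each of these rules gives one of the following formulas.

\begin{theorem}[Primary formulas; {\cite[Theorem 1.1]{AGP}}]\label{thm:main}
For monic polynomials $p,q$ of degree $d$ and $1\le n\le d$,
\begin{align*}
\kappa_n^d(p\boxtimes_dq)&=\frac{(-1)^{n-1}}{d^{n+1}(n-1)!}\sum_{\substack{\sigma,\tau\in P(n)\\ \sigma\vee\tau=1_n}}d^{\#\sigma+\#\tau}\mu(0_n,\sigma)\mu(0_n,\tau)\,\kappa^d_\sigma(p)\,\kappa^d_\tau(q),\\
m_n(p\boxtimes_dq)&=\frac{(-1)^{n-1}}{d^{n+1}(n-1)!}\sum_{\substack{\sigma,\tau\in P(n)\\ \sigma\vee\tau=1_n}}d^{\#\sigma+\#\tau}\mu(0_n,\sigma)\mu(0_n,\tau)\,\kappa^d_\sigma(p)\,m_\tau(q).
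\end{align*}
The second formula also holds for $n>d$, whatever values are assigned to $\kappa_j^d(p)$ for $j>d$.
\end{theorem}

The last sentence is not in \cite{AGP}, and it requires no extra work here. The next theorem describes the terms of order $d^{-k}$ in both sums.

\begin{theorem}[Genus expansion; {\cite[Theorem 4.3]{AGP}}]\label{thm:genus}
For any sequences of numbers $(u_j)_{j\ge1}$ and $(v_j)_{j\ge1}$, and any $0\le k\le n-1$,
\begin{multline*}
\frac{(-1)^{n-1}}{(n-1)!}\sum_{\substack{\sigma,\tau\in P(n),\ \sigma\vee\tau=1_n\\ \#\sigma+\#\tau=n+1-k}}\mu(0_n,\sigma)\mu(0_n,\tau)\,u_\sigma v_\tau\\
=(-1)^k\sum_{g=0}^{\lfloor k/2\rfloor}\ \sum_{\substack{\zeta\vdash n\\ |\zeta|=k+1-2g}}\frac{n}{z_\zeta}\sum_{\alpha\in S_{NC}[\zeta;g]}u_\alpha v_{\alpha^{-1}\gamma_\zeta}.
\end{multline*}
\end{theorem}

The earlier proofs work in the lattice of set partitions. In \cite[Section 3.1]{AGP}, the definition of the cumulants is combined with its inverse from \cite{AP}, and the resulting triple sum is collapsed by an identity for the M\"obius function. The same computation treats several factors in \cite[Section 2.2]{AFU}. The shortest version we know, \cite[Appendix A]{AGP}, uses the inverse formula and the M\"obius algebra of the lattice. These arguments give the first formula. The second is then deduced by convolving with a Laguerre polynomial, which needs a compound Poisson lemma and a moment-coefficient formula. Finally, the partitions are converted into permutations to obtain the genus expansion.

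We avoid the inverse formulas, the M\"obius calculus and the Laguerre step. Moments and cumulants are two values of one transform, given by Newton's recursion, and Lemma \ref{lem:product} computes this transform on a termwise product. Its proof is a two-paragraph count. It produces a sum over transitive pairs of permutations, which is already the form needed for the genus expansion. The proof of Theorem \ref{thm:main} quotes no result, and that of Theorem \ref{thm:genus} quotes only Euler's formula.

\begin{remark}[Sources of the argument]
Splitting off the orbit of a point is a classical device. It underlies the exponential formula \cite[Section 5.1]{Stanley} and Hall's count of the subgroups of a free group \cite{Hall}. That finite free cumulants are rescaled classical cumulants comes from \cite{AP}; see also \cite[Remark 4.4]{Sinclair}. Written with partitions, Lemma \ref{lem:product} is the identity behind \cite[Appendix A]{AGP}, and a case of the Leonov--Shiryaev formula \cite{LS}. The grouping by conjugacy classes in Section \ref{sec:genus} is that of \cite{AGP}. Our contribution is the direct route to both formulas, rather than a new counting principle.
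\end{remark}

\noindent\textbf{Asymptotic root distributions.} The main theorem does not depend on the next two results. We include them because their proofs can be shortened as well.

\begin{theorem}[Weak convergence; {\cite[Theorem 1.4]{AGP}}]\label{thm:weak}
For each $d$, let $p_d$ and $q_d$ be monic of degree $d$, with the roots of $p_d$ real and those of $q_d$ non-negative. Suppose that their root distributions converge weakly to compactly supported probability measures $\mu$ and $\nu$. Then the root distribution of $p_d\boxtimes_dq_d$ converges weakly to $\mu\boxtimes\nu$.
\end{theorem}

As in \cite{AGP}, we use moments and truncation, but a short Wronskian argument replaces the lemmas on interlacing. Other proofs for roots of one sign are in \cite{AFPU,JKM}. Fujie \cite{Fujie} studies the Kolmogorov distance under these convolutions and weakens the hypotheses on the supports.

\begin{theorem}[Infinitesimal distributions; {\cite[Theorem 1.6]{AGP}}]\label{thm:inf}
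Let $\mu$ be a compactly supported probability measure on $\mathbb R$, and let $G(x)=\sum_{n\ge0}m_n(\mu)x^{-n-1}$. Let $p_d$ be monic of degree $d$, with $\kappa_n^d(p_d)=\kappa_n(\mu)$ for all $n\le d$. Then the limits $m_n':=\lim_{d\to\infty}d\,(m_n(p_d)-m_n(\mu))$ exist, and
\[
G_{inf}(x):=\sum_{n\ge1}m_n'x^{-n-1}=\frac{G''(x)}{2G'(x)}-\frac{G'(x)}{G(x)}.
\]
\end{theorem}

The proof in \cite{AGP} evaluates a sum over annular permutations with a functional relation from second order freeness \cite{CMSS}. We instead read Newton's recursion as a differential equation for $p_d$.

\medskip
Section \ref{sec:prelim} fixes the notation and states the facts that we quote. Theorem \ref{thm:main} is proved in Section \ref{sec:mult}, Theorems \ref{thm:genus} and \ref{thm:weak} in Section \ref{sec:genus}, and Theorem \ref{thm:inf} in Section \ref{sec:inf}. The truncation step is in Appendix \ref{sec:trunc}.

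\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Partitions and permutations.} Let $P(n)$ and $S_n$ be the sets of partitions and of permutations of $[n]=\{1,\dots,n\}$. The symbol $\#$ counts blocks or cycles. For a sequence $(u_j)_{j\ge1}$ we put $u_\sigma:=\prod_{V\in\sigma}u_{|V|}$. The cycles of $\alpha\in S_n$ form a partition $f(\alpha)$, and we put $u_\alpha:=u_{f(\alpha)}$. For us the M\"obius function is only the abbreviation
\[
\mu(0_n,\sigma):=(-1)^{n-\#\sigma}\prod_{V\in\sigma}(|V|-1)!.
\]
The product on the right is the number of $\alpha\in S_n$ with $f(\alpha)=\sigma$.

The condition $\sigma\vee\tau=1_n$ means that no non-empty proper subset of $[n]$ is a union of blocks of $\sigma$ and also of $\tau$. Thus $f(\alpha)\vee f(\beta)=1_n$ exactly when the group $\langle\alpha,\beta\rangle$ is transitive on $[n]$. We then call $(\alpha,\beta)$ a \emph{transitive pair}.

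\subsection{Finite free probability}

Throughout, $h:=-1/d$. Given a sequence $A=(A_n)_{n\ge0}$ with $A_0=1$, define the sequence $u=N(A)$ by the identity of formal series
\begin{equation}\label{eq:log}
\log\sum_{n\ge0}A_n\frac{z^n}{n!}=\sum_{k\ge1}h^{k-1}u_k\frac{z^k}{k}.
\end{equation}
Differentiating, clearing the denominator and comparing coefficients gives the equivalent \emph{Newton recursion}
\begin{equation}\label{eq:newton}
A_n=\sum_{k=1}^n\binom{n-1}{k-1}(k-1)!\,h^{k-1}u_k\,A_{n-k}\qquad(n\ge1).
\end{equation}
In particular, $(A_1,\dots,A_n)$ and $(u_1,\dots,u_n)$ determine each other.

\bigskip
\noindent\textbf{Finite free cumulants.} The cumulants $\kappa_1^d(p),\dots,\kappa_d^d(p)$ are the first $d$ terms of $N(A)$, for any $A$ that begins with $\ta_0^p,\dots,\ta_d^p$. This is the definition through the finite $R$-transform in \cite{AP}. To match it with \cite{AGP}, let $F=\sum_nA_nz^n/n!$ and expand $\log F=\sum_j(-1)^{j-1}(F-1)^j/j$. The coefficient of $z^n/n!$ in $(F-1)^j$ is $j!\sum_{\#\pi=j}A_\pi$, so \eqref{eq:log} reads
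\[
\kappa_n^d(p)=\frac{(-d)^{n-1}}{(n-1)!}\sum_{\pi\in P(n)}(-1)^{\#\pi-1}(\#\pi-1)!\,\ta_\pi^p .
\]
This is the definition used there. We will not need this expression.

\bigskip
\noindent\textbf{Moments.} If $p$ has roots $\lambda_1,\dots,\lambda_d$, its root distribution is $\frac1d\sum_i\delta_{\lambda_i}$ and its moments are $m_n(p)=\frac1d\sum_i\lambda_i^n$. Set $a_n^p=0$ for $n>d$. Taking logarithms in $\sum_na_n^p(z/d)^n=\prod_i(1+\lambda_iz/d)$ gives
\begin{equation}\label{eq:mom}
(m_n(p))_{n\ge1}=N\big((n!\,a_n^p/d^n)_{n\ge0}\big).
\end{equation}

\subsection{Genus and free probability}

Nothing in this subsection is needed for Theorem \ref{thm:main}.

Let $\zeta\vdash n$ have parts $\zeta_1\ge\zeta_2\ge\cdots$. Write $|\zeta|$ for the number of parts and $t_i$ for the number of parts equal to $i$, and put $z_\zeta:=\prod_j\zeta_j\prod_it_i!$. There are $n!/z_\zeta$ permutations of cycle type $\zeta$. One of them is $\gamma_\zeta:=(1,\dots,\zeta_1)(\zeta_1+1,\dots,\zeta_1+\zeta_2)\cdots$.

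If $(\alpha,\gamma)$ is a transitive pair in $S_n$, Euler's formula \cite[Section 5.1]{MS} states that
\begin{equation}\label{eq:euler}
\#\alpha+\#(\alpha^{-1}\gamma)+\#\gamma=n+2-2g,
\end{equation}
where the integer $g\ge0$ is the genus of $\alpha$ relative to $\gamma$. The set $S_{NC}[\zeta;g]$ consists of those $\alpha$ for which $(\alpha,\gamma_\zeta)$ is transitive of genus $g$.

The applications use the following standard facts.
\begin{enumerate}
\item[(F1)] The map $f$ is a bijection from $S_{NC}[n;0]$ onto the set $NC(n)$ of non-crossing partitions, and $f(\alpha^{-1}\gamma_n)$ is the Kreweras complement $Kr(f(\alpha))$ \cite[Lectures 18 and 23]{NS}. Also, $S_{NC}[r,s;0]$ is the set $S_{NC}(r,s)$ of annular non-crossing permutations \cite[Section 5.1]{MS}.
\item[(F2)] The free cumulants of $\mu$ are defined by $m_n(\mu)=\sum_{\pi\in NC(n)}\kappa_\pi(\mu)$. If $\mu$ on $\mathbb R$ and $\nu$ on $[0,\infty)$ are compactly supported, then so is $\mu\boxtimes\nu$, and $m_n(\mu\boxtimes\nu)=\sum_{\pi\in NC(n)}\kappa_\pi(\mu)m_{Kr(\pi)}(\nu)$ \cite[Lecture 14]{NS}.
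\item[(F3)] If $p$ has real roots and $q$ has non-negative roots, then $p\boxtimes_dq$ has real roots (Szeg\H{o}; see \cite[Section 16, Exercise 2]{Marden}).
\end{enumerate}

\section{Finite free multiplicative convolution}\label{sec:mult}

For sequences $u=(u_j)_{j\ge1}$ and $v=(v_j)_{j\ge1}$, define
\begin{equation}\label{eq:star}
(u\star v)_n:=\frac1{(n-1)!}\sum_{\substack{(\alpha,\beta)\in S_n\times S_n\\ \text{transitive}}}h^{\,n+1-\#\alpha-\#\beta}\,u_\alpha v_\beta .
\end{equation}
For instance, $(u\star v)_2=u_1^2v_2+u_2v_1^2+h\,u_2v_2$. Collecting the pairs with $f(\alpha)=\sigma$ and $f(\beta)=\tau$ gives
\begin{equation}\label{eq:part}
(u\star v)_n=\frac{(-1)^{n-1}}{(n-1)!}\sum_{\substack{\sigma,\tau\in P(n)\\ \sigma\vee\tau=1_n}}(-h)^{\,n+1-\#\sigma-\#\tau}\mu(0_n,\sigma)\mu(0_n,\tau)\,u_\sigma v_\tau .
\end{equation}
Since $-h=1/d$, Theorem \ref{thm:main} says that the cumulants of $p\boxtimes_dq$ are given by $\kappa^d(p)\star\kappa^d(q)$, and its moments by $\kappa^d(p)\star m(q)$.

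\begin{lemma}[Product rule]\label{lem:product}
If $A_0=B_0=1$ and $AB:=(A_nB_n)_{n\ge0}$, then
\[
N(AB)=N(A)\star N(B).
\]
\end{lemma}

\begin{proof}
Let $u=N(A)$ and $v=N(B)$. Weight a permutation by one factor $h^{k-1}u_k$ for each of its cycles of length $k$. To specify a permutation of $[n]$, choose the orbit of $1$, a cycle on that orbit, and any permutation of the other points. For an orbit of size $k$, the first two choices can be made in $\binom{n-1}{k-1}$ and $(k-1)!$ ways. So the total weight of $S_n$ satisfies \eqref{eq:newton}, and therefore equals $A_n$. The same applies to $B_n$, and multiplying gives
\[
A_nB_n=\sum_{\alpha,\beta\in S_n}h^{\,2n-\#\alpha-\#\beta}\,u_\alpha v_\beta .
\]

Now split a pair in the same way. Choose the orbit of $1$ under $\langle\alpha,\beta\rangle$, a transitive pair on that orbit, and any pair on the other points. The weight factors, because each cycle lies inside or outside the orbit. By \eqref{eq:star}, the transitive pairs on $k$ points have total weight $(k-1)!\,h^{k-1}(u\star v)_k$. Hence
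\[
A_nB_n=\sum_{k=1}^n\binom{n-1}{k-1}(k-1)!\,h^{k-1}(u\star v)_k\,A_{n-k}B_{n-k},
\]
which is \eqref{eq:newton} for $AB$ and $u\star v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend the cumulants of $p$ to an infinite sequence in any way, and let $A$ be the sequence it defines through \eqref{eq:newton}. Then $A_n=\ta_n^p$ for $n\le d$. We apply Lemma \ref{lem:product} with two choices of $B$.

First take $B_n=\ta_n^q$ for $n\le d$, and $B_n=0$ otherwise. By \eqref{eq:conv}, $A_nB_n=\ta_n^{p\boxtimes_dq}$ for $n\le d$. The lemma gives the first formula.

Next take $B_n=n!\,a_n^q/d^n$. By \eqref{eq:conv}, $A_nB_n=n!\,a_n^{p\boxtimes_dq}/d^n$ for every $n$, both sides being zero when $n>d$. The lemma and \eqref{eq:mom} give the second formula for every $n$.
\end{proof}

\section{Genus expansion}\label{sec:genus}

\subsection{Decomposition by type and genus}

We obtained \eqref{eq:part} by sorting the pairs in \eqref{eq:star} by their cycles. We now sort them by their product.

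\begin{proof}[Proof of Theorem \ref{thm:genus}]
Regard $h$ as an indeterminate, and put $\gamma=\alpha\beta$ in \eqref{eq:star}. Then $\langle\alpha,\beta\rangle=\langle\alpha,\gamma\rangle$, and by \eqref{eq:euler} the exponent of $h$ is $\#\gamma-1+2g$. Simultaneous conjugation preserves transitivity and cycle lengths. So each of the $n!/z_\zeta$ permutations $\gamma$ of type $\zeta$ contributes as much as $\gamma_\zeta$, and
\begin{equation}\label{eq:genus}
(u\star v)_n=\sum_{\zeta\vdash n}\ \sum_{g\ge0}h^{\,|\zeta|-1+2g}\,\frac n{z_\zeta}\sum_{\alpha\in S_{NC}[\zeta;g]}u_\alpha v_{\alpha^{-1}\gamma_\zeta}.
\end{equation}
Compare the coefficients of $h^k$ in \eqref{eq:part} and \eqref{eq:genus}.
\end{proof}

In particular, $(u\star v)_n$ is a polynomial in $h,u_1,\dots,u_n,v_1,\dots,v_n$ whose coefficients depend only on $n$. Its terms of order $h^0$ and $h^1$ come from genus zero, with $|\zeta|=1$ and $|\zeta|=2$ respectively. By (F1),
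\begin{equation}\label{eq:orders}
(u\star v)_n=\sum_{\pi\in NC(n)}u_\pi v_{Kr(\pi)}-\frac n{2d}\sum_{\substack{r+s=n\\ r,s\ge1}}\frac1{rs}\sum_{\alpha\in S_{NC}(r,s)}u_\alpha v_{\alpha^{-1}\gamma_{r,s}}+O(d^{-2}).
\end{equation}
The factor $\frac12$ appears because a type with $r\ne s$ is listed twice, while $z_{[r,r]}=2r^2$.

The polynomial $(x-1)^d$ is the unit of $\boxtimes_d$, and its moment sequence is $\mathbf 1=(1,1,\dots)$. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:mc}
m_n(p)=(\kappa^d(p)\star\mathbf 1)_n .
\end{equation}
Together with \eqref{eq:orders}, Theorem \ref{thm:main} and \eqref{eq:mc} yield Theorems 1.2 and 1.3 of \cite{AGP}.

\subsection{Convergence to the free multiplicative convolution}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By Appendix \ref{sec:trunc}, we may assume that the roots of all $p_d$ and $q_d$ lie in one bounded interval. Their moments then converge to those of $\mu$ and $\nu$.

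The right side of \eqref{eq:mc} has the form $c(h)\kappa_n^d+Q(h,\kappa_1^d,\dots,\kappa_{n-1}^d)$, for polynomials $c$ and $Q$ depending only on $n$. At $h=0$ it is $\sum_{\pi\in NC(n)}\kappa_\pi^d$, so $c(0)=1$. Solving for $\kappa_n^d$ and using induction on $n$, we get $\kappa_n^d(p_d)\to\kappa_n(\mu)$. Theorem \ref{thm:main}, \eqref{eq:orders} and (F2) now give
\[
m_n(p_d\boxtimes_dq_d)\longrightarrow\sum_{\pi\in NC(n)}\kappa_\pi(\mu)m_{Kr(\pi)}(\nu)=m_n(\mu\boxtimes\nu).
\]
The roots are real by (F3), and the limit has compact support. So convergence of moments implies weak convergence.
\end{proof}

\section{Infinitesimal distributions}\label{sec:inf}

Newton's recursion can be written as a differential equation. Equations of this kind are classical for Appell polynomials; see for instance \cite{HR}.

\begin{lemma}[Differential equation]\label{lem:ode}
Every monic $p$ of degree $d$ satisfies
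\[
\frac{x\,p'(x)}d-p(x)=\sum_{k=1}^d\kappa_k^d(p)\,\frac{p^{(k)}(x)}{d^k}.
\]
\end{lemma}

\begin{proof}
Both sides have degree less than $d$. Fix $1\le n\le d$ and put $c=(-1)^n\binom dn nh$. The coefficient of $x^{d-n}$ on the left is $c\,\ta_n^p$. In $p^{(k)}/d^k$ it is $c\,\frac{(n-1)!}{(n-k)!}h^{k-1}\ta^p_{n-k}$ if $k\le n$, and zero otherwise. So the claim is \eqref{eq:newton} for $A_n=\ta_n^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
We work with formal series in $1/x$, and all error terms are meant coefficient by coefficient. By \eqref{eq:mc} and \eqref{eq:orders}, for $d\ge n$ the moment $m_n(p_d)$ is a fixed polynomial in $1/d$ with constant term $m_n(\mu)$. Hence the limits $m_n'$ exist, and
\[
H:=\frac{p_d'}{d\,p_d}=\sum_{n\ge0}m_n(p_d)x^{-n-1}=G+\frac1d\,G_{inf}+O(d^{-2}).
\]
The series $H_k:=p_d^{(k)}/(d^kp_d)$ satisfy $H_1=H$ and $H_{k+1}=HH_k+H_k'/d$. By induction on $k$,
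\[
H_k=H^k+\frac1d\binom k2H^{k-2}H'+O(d^{-2}).
\]
Dividing Lemma \ref{lem:ode} by $p_d$ gives $xH=1+\sum_{k\ge1}\kappa_k(\mu)H_k$, since $H_k=0$ for $k>d$. Only the terms with $k\le n$ affect the coefficient of $x^{-n}$, so we may expand term by term. With $C(w):=1+\sum_{k\ge1}\kappa_k(\mu)w^k$, the orders $1$ and $1/d$ give
\[
xG=C(G),\qquad\qquad\big(x-C'(G)\big)\,G_{inf}=\tfrac12\,C''(G)\,G'.
\]
Differentiating the first equation gives $x-C'(G)=-G/G'$. Differentiating this in turn gives $C''(G)G'=2-GG''/(G')^2$. Substituting both into the second equation,
\[
G_{inf}=-\frac{G'}{G}\left(1-\frac{GG''}{2(G')^2}\right)=\frac{G''}{2G'}-\frac{G'}G.\qedhere
\]
\end{proof}

\appendix
\section{Truncation}\label{sec:trunc}

Here we justify the first sentence in the proof of Theorem \ref{thm:weak}. The plan of moving the outlying roots in small steps follows \cite[Appendix B]{AGP}. The estimate below is a standard consequence of interlacing, but it is quicker to prove directly.

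\begin{lemma}\label{lem:segment}
Let $P$ and $Q$ be real polynomials, with $P$ monic of degree $d$ and $\deg Q<d$. Suppose that $P+tQ$ has only real roots for every $t\in[0,1]$. Then the distribution functions of the root distributions of $P$ and $P+Q$ differ by at most $1/d$.
\end{lemma}

\begin{proof}
We may assume $Q\neq0$. The Wronskian $W=P'Q-PQ'$ is not the zero polynomial, since $\deg P\ne\deg Q$. Fix a real $y$ with $W(y)\ne0$. Then $P(y)$ and $Q(y)$ are not both zero, so $y$ is a root of $P+tQ$ for at most one $t$. Such a root is simple, because $W=(P+tQ)'Q-(P+tQ)Q'$.

The ordered roots of $P+tQ$ are continuous in $t$, and we have just seen that at most one of them ever equals $y$. The others stay on one side of $y$. This proves the bound at $y$, and right continuity extends it to the finitely many zeros of $W$.
\end{proof}

Choose $M$ so that $\mu$ and $\nu$ are supported in $(-M,M)$. By weak convergence, $p_d$ and $q_d$ together have $K_d=o(d)$ roots outside this interval. Replace those roots by $0$, one at a time. The resulting polynomials have uniformly bounded roots, and their root distributions still converge to $\mu$ and $\nu$.

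Consider one replacement. As $t$ runs over $[0,1]$, the factor $x-(1-t)\lambda$ moves the root $\lambda$ to $0$, keeping real roots real and non-negative roots non-negative. Since $\boxtimes_d$ is bilinear, the convolution moves along a segment $P+tQ$ of monic polynomials, all real-rooted by (F3). By Lemma \ref{lem:segment}, its distribution function changes by at most $1/d$. The total change is at most $K_d/d\to0$, so the replacements do not affect the weak limit.

\end{document}
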